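\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Stable maps, braids and hyperbolic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\begin{abstract}
Furutani and Koda determined the hyperbolic links in the $3$-sphere that lie in the definite fold set of a stable map to the plane with one singular fiber of type $\II^3$ and none of type $\II^2$. We give a short direct proof of their theorem. It rests on an explicit model of the singular fiber and on explicit fold maps of a solid torus, and needs neither shadows nor a computer.
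\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57R45; 57K10, 57K32
\end{small}

\section*{Introduction}

Let $M$ be a closed orientable $3$-manifold. A stable map $f:M\to\Real^2$ may have definite folds, indefinite folds and cusps. Levine \cite{Lev65} removed the cusps by a homotopy, and, as in \cite{FK21}, all our stable maps are assumed to have none. Finitely many fiber components of $f$ contain two singular points. They come in two types, and form two sets $\II^2(f)$ and $\II^3(f)$. Saeki \cite{Sae96} proved that such fibers can be avoided exactly when $M$ is a graph manifold. Costantino-Thurston \cite{CT08} and Gromov \cite{Gro09} bounded their number from below in terms of the Gromov norm.

For a link $L\subset M$, we write $f:(M,L)\to\Real^2$ when $L$ consists of definite fold points of $f$. If $L$ is hyperbolic, at least one fiber of type $\II^2$ or $\II^3$ is needed \cite{Sae96}. The hyperbolic links in $S^3$ for which one suffices were found by Ishikawa-Koda \cite{IK17} for type $\II^2$, and by Furutani-Koda \cite{FK21} for type $\II^3$. This paper gives a simpler proof of the second result.

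Let $\sigma_1,\sigma_2$ be the first two standard braid generators. We define four links in $S^3$.
\begin{itemize}
\item Close the $3$-braids $\sigma_2^2$ and $\sigma_1\sigma_2^2$. To each, add the braid axis and, at one end of the braid, a round circle about the first two strands. The resulting links $\Lambda_1$ and $\Lambda_2$ have five and four components.
\item Take the $4$-braids $\sigma_2^2$ and $\sigma_1\sigma_2^2$. At each end, add a round circle about the first two strands, and join position $1$ to $4$ and position $2$ to $3$ by nested arcs. The resulting links $\Lambda_3$ and $\Lambda_4$ have four and three components.
\end{itemize}
Their exteriors are those of the links $L'_1,\ldots,L'_4$ of \cite{FK21}; see Remark~\ref{rem:dictionary}.

\begin{theorem}[Furutani-Koda \cite{FK21}]
\label{thm:main}
For a hyperbolic link $L$ in $S^3$, the following are equivalent.
\begin{enumerate}
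\item Some stable map $f:(S^3,L)\to\Real^2$ has $\II^2(f)=\emptyset$ and $|\II^3(f)|=1$.
\item The exterior of $L$ is diffeomorphic to a Dehn filling, along some or none of its boundary tori, of the exterior of $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ or $\Lambda_4$.
\end{enumerate}
\end{theorem}

The proof in \cite{FK21} passes from stable maps to branched shadows and back. It uses the comparison theorems of \cite{CT08,IK17}, a reduction of shadows to towers from \cite{IK17}, a handle slide that merges two $\II^2$ fibers into a $\II^3$ fiber, and a SnapPy computation. We use none of these. A neighborhood of a $\II^3$ fiber is the exterior of the $4$-braid $\sigma_2^2$, and the four links are read off from the ways of closing it up. For the converse, we extend a map over each filling torus by a formula. We quote only the local structure of stable maps and basic $3$-manifold topology.

Several ideas come from earlier work. The plan of listing the possible neighborhoods of the singular set and then Dehn filling is that of \cite{IK17,FK21}. The description of a $\II^3$ fiber by functions on a four-holed sphere goes back to \cite{KLP84,Lev85}. Its relation to a full twist underlies \cite{CT08,FK21}, and Ichihara-Kato \cite{IKa24} use it to construct stable maps of two-bridge links directly. Our maps of solid tori are an explicit form of the plumbing construction of Saeki \cite{Sae96} and Kitazawa-Saeki \cite{KS21}.

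\section{Preliminaries}

All manifolds and maps are smooth, and corners are rounded without comment. We write $E(L)$ for the exterior of a link $L$ and $\Nbd(\cdot)$ for a regular neighborhood. A Dehn filling may leave any or all of the boundary tori unfilled.

\subsection{Stable maps}

A map $f$ of an orientable $3$-manifold to $\Real^2$ is a \emph{fold map} if each of its singular points has the local form $(u,x,y)\mapsto(u,x^2\pm y^2)$. The point is \emph{definite} for the sign $+$ and \emph{indefinite} for the sign $-$. On a closed manifold $M$, the stable maps without cusps are exactly the fold maps whose restriction to the singular set $S(f)$ has only normal crossings.

From now on a \emph{fiber} is a connected component of the preimage of a point. It is \emph{simple} if it has at most one singular point. The non-simple fibers of a stable map are those of types $\II^2$ and $\II^3$. As a graph, a fiber of type $\II^3$ consists of two vertices joined by four edges. Let $q_f:M\to Q_f$ be the quotient map onto the space of fibers. We use the following standard facts; see \cite{KLP84,Lev85} and \cite[Chapter~3, in particular Remark~3.14]{Sae04}.
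\begin{itemize}
\item[(F1)] Off $q_f(S(f))$, the map $q_f$ is a circle bundle over a surface.
\item[(F2)] Let $C$ be a circle or a compact arc of fold points, all lying on simple fibers. These fibers have a thickening $U$, itself a union of fibers, on which $f$ factors as
\[ U\longrightarrow C\times[-1,1]\longrightarrow\Real^2 , \]
where the second map is an immersion. The projection $U\to C$ is a bundle of disks in the definite case and of pairs of pants in the indefinite case. On each disk or pair of pants, the $[-1,1]$-coordinate is a Morse function with one critical point, which lies on $C$.
\item[(F3)] Any two germs of stable maps along fibers of type $\II^3$ agree up to diffeomorphisms of the source and the target.
\end{itemize}

\subsection{Dehn fillings}

The exterior of a hyperbolic link is irreducible, and its incompressible tori are boundary-parallel. It is not a Dehn filling of a Seifert fibered space, because such a filling is either Seifert fibered or a connected sum of lens spaces, copies of $S^2\times S^1$ and solid tori \cite{Hei74}. The next lemma is a standard re-embedding argument.

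\begin{lemma}
\label{lem:tori}
Let $E$ be the exterior of a hyperbolic link in $S^3$, cut into pieces along finitely many disjoint tori. Then $E$ is diffeomorphic to a Dehn filling of one of the pieces.
\end{lemma}

\begin{proof}
Let $T$ be one of the tori. It separates $E$ into two sides $Z$ and $Z'$. We show that $E$ is diffeomorphic to one side, either unfilled or filled along $T$. The other tori on that side then cut this copy of $E$ into Dehn fillings of original pieces, and induction on the number of tori finishes the proof.

If $T$ is boundary-parallel, $E$ is diffeomorphic to one side. Otherwise $T$ has a compressing disk $D$, say in $Z$. The compressed sphere splits $E$ into $Z_0=\overline{Z-\Nbd(D)}$ and $Z'\cup\Nbd(D)$, and one of these is a ball. If $Z_0$ is a ball, then $Z$ is a solid torus, so $E$ is a filling of $Z'$. If $Z'\cup\Nbd(D)$ is a ball, fill $Z$ along $T$ with a solid torus $V$ whose meridian meets $\partial D$ once. Then $V\cup\Nbd(D)$ is also a ball. Both $Z\cup V$ and $E$ arise from $Z_0$ by capping off the same sphere, so they are diffeomorphic.
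\end{proof}

\section{Relationship between fibers of type $\II^3$ and braids}

Let $\Sigma=\{(x,y,z)\in S^2\mid |xy|\le 1/3\}$, where $S^2$ is the unit sphere. This is a sphere with four holes, centered on the equator $z=0$. We call a hole \emph{positive} or \emph{negative} according to the sign of $xy$ on it. The signs alternate along the equator.

Fix an odd non-decreasing function $b$ on $[-1,1]$ that vanishes on $[-2/3,2/3]$ and equals $1$ near $1$. Set
\[ h_t=xy+t\,b(z). \]
On $\partial\Sigma$ we have $h_t=xy=\pm1/3$. Choose $\varepsilon>0$ so small that, for $|t|\le\varepsilon$, the only critical points of $h_t$ on $\Sigma$ are the two poles. They are saddles with values $\pm t$. Put
\[ H=\Sigma\times[-\varepsilon,\varepsilon],\qquad R=[-\varepsilon,\varepsilon]\times[-\tfrac13,\tfrac13], \]
and define $f_0:H\to R$ by $f_0(p,t)=(t,h_t(p))$. In coordinates $(t,s)$ on $R$, this is a fold map with singular values on the lines $s=\pm t$. Its fiber over the origin is the pair of great circles $xy=0$, which is of type $\II^3$.

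At the right end $t=\varepsilon$ of $H$, the zero set of $h_t$ is a single circle $c_r$. It arises from the two great circles by smoothing their crossings so that the two lunes $xy>0$ are joined at the north pole and separated at the south pole. At the left end the poles exchange roles, and we get a circle $c_l$. The sets $\{\pm h_t\ge\varepsilon/2\}$ in the two ends are four pairs of pants $Y_l^\pm$ and $Y_r^\pm$. Each has one \emph{waist}, parallel to $c_l$ or $c_r$, and two \emph{legs} on $\partial\Sigma$.

The following symmetries of $H$ preserve $|h_t|$:
\begin{align*}
\alpha(x,y,z,t)&=(-x,-y,z,t), & \beta(x,y,z,t)&=(y,x,z,t),\\
\gamma(x,y,z,t)&=(-x,y,-z,t), & \delta(x,y,z,t)&=(x,y,-z,-t).
\end{align*}
The maps $\gamma$ and $\delta$ exchange the signs and the ends, respectively. The maps $\alpha$ and $\beta$ preserve each pair of pants. Of these, $\alpha$ preserves orientation and exchanges the legs. The map $\beta$ reverses orientation, preserves each positive hole and exchanges the negative holes.

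A diffeomorphism between pairs of pants is determined up to isotopy by its effect on the orientation and on the set of boundary circles. Hence:
\begin{itemize}
\item[$(*)$] Every waist-preserving diffeomorphism between two of $Y_l^\pm,Y_r^\pm$ is isotopic to one that preserves $|h_t|$.
\end{itemize}

\begin{definition}
A \emph{closure} of $H$ is an orientable $3$-manifold obtained by gluing the four pairs of pants in pairs, waist to waist, in one of two patterns:
\[
\text{type A: } Y_l^+\sim Y_r^+,\ \ Y_l^-\sim Y_r^-;\qquad
\text{type B: } Y_l^+\sim Y_l^-,\ \ Y_r^+\sim Y_r^-.
\]
\end{definition}

By orientability, each gluing is determined up to isotopy by a bijection between two pairs of legs. So there are four closures of each type.

Let $f:M\to\Real^2$ be a stable map with $\II^2(f)=\emptyset$ and $|\II^3(f)|=1$. Then $q_f(S(f))$ is a disjoint union of circles and one graph $\Gamma$, which has one four-valent vertex and two edges. Set $N(f)=q_f^{-1}(\Nbd(\Gamma))$.

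\begin{proposition}
\label{prop:closure}
The manifold $N(f)$ is a closure of $H$.
\end{proposition}

\begin{proof}
Shrinking $R$ about the origin, while keeping it tall and narrow, changes neither $H$ nor its four pairs of pants up to diffeomorphism. So by (F3) the part of $N(f)$ over the vertex is $H$. By (F2), the part over each edge is a pair of pants times an interval, and it joins two of $Y_l^\pm,Y_r^\pm$ waist to waist.

It remains to exclude the third pattern, in which $Y_r^+$ is joined to $Y_l^-$. An edge maps to an immersed arc in the plane, and by (F2) the legs stay on the same side of this arc throughout. When we leave $R$ through $f_0(Y_r^+)$, the legs are on our left. When we enter $R$ through $f_0(Y_l^-)$, they are on our right. So no edge joins these two.
\end{proof}

\begin{proposition}
\label{prop:list}
Each $E(\Lambda_i)$ is a closure of $H$. Every closure of $H$ that embeds in $S^3$ is diffeomorphic to one of $E(\Lambda_1),\ldots,E(\Lambda_4)$.
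\end{proposition}

\begin{proof}
We first show that a closure is determined by its type and its number of boundary tori.

In type A, the waists give one boundary torus. Each gluing either preserves or interchanges the two holes concerned, which then give two tori or one. So there are $5$, $4$ or $3$ tori, according as there are $0$, $1$ or $2$ interchanges. The two closures with one interchange are diffeomorphic by $\gamma$.

In type B, the waists give two boundary tori. Each gluing defines a bijection from the positive holes to the negative holes. There are $4$ tori in all if the two bijections agree, and $3$ otherwise. The symmetry $\beta$ changes both bijections at once, so it only matters whether they agree.

This leaves five manifolds $A_5,A_4,A_3,B_4,B_3$, indexed by the number of boundary tori. On $A_3$, the coordinate $t$ defines a map to the circle $\Real/2\varepsilon\Integer$. Some loop in $A_3$ has degree one, but every loop in $\partial A_3$ has even degree, since both gluings interchange their holes. Thus $H_1(\partial A_3)\to H_1(A_3)$ is not onto. By the Mayer-Vietoris sequence, $A_3$ does not embed in $S^3$.

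Next we view $H$ as a braid exterior. Project $S^2$ stereographically from the center of a negative hole. The equator becomes a line, on which the other holes lie at positions $1,2,3$, the positive ones at $1$ and $3$. The circle $c_r$ surrounds an arc from $1$ to $3$ through the north pole, and $c_l$ surrounds one through the south pole. These arcs pass on opposite sides of position $2$. Hence the two opposite half twists exchanging $2$ and $3$ straighten them to the segment from $1$ to $2$. Perform these half twists gradually, going from $t=0$ toward the two ends. After a reflection if necessary, $H$ becomes the exterior of the $4$-braid $\sigma_2^2$ in $S^2\times[-\varepsilon,\varepsilon]$, and $c_l,c_r$ become the round circles about the first two strands. The same description holds with $\sigma_1\sigma_2^2$, because $\sigma_1$ can be undone inside one of these circles.

The exterior of a braid axis in $S^3$ is the exterior of a straight additional strand in $S^2\times S^1$. So for $i=1,2$, the manifold $E(\Lambda_i)$ is the exterior in $S^2\times S^1$ of a closed $4$-braid and of the round circle. Cutting along the level sphere through that circle shows that $E(\Lambda_i)$ is a closure of type A.

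For $i=3,4$, cut $S^3$ along the level spheres through the two round circles. The middle part of $E(\Lambda_i)$ is $H$. Each outer part is the exterior, in a ball, of two nested arcs and of the round circle. This is a pair of pants times an interval, so $E(\Lambda_i)$ is a closure of type B.

Counting components, we see that $E(\Lambda_1),\ldots,E(\Lambda_4)$ are $A_5,A_4,B_4,B_3$.
\end{proof}

\begin{remark}
\label{rem:dictionary}
The links $L'_1,\ldots,L'_4$ are specified in \cite{FK21} by a figure, and only their exteriors enter the theorem. They are produced in \cite[Section~3]{FK21} as link descriptions of the manifolds $N(f)$ that occur in $S^3$; the eight polyhedra listed there correspond to our eight closures. Their exteriors are therefore $A_5,A_4,B_4,B_3$. We match the two lists through this description, not by comparing diagrams, and no step of our proof uses the matching. The symmetry $\beta$ takes the place of the SnapPy computation in \cite{FK21}.

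The link $L'_1$ is the minimally twisted $5$-chain link, and one can see $E(\Lambda_1)\cong E(L'_1)$ directly. In $\Lambda_1$, the first strand, the axis and the round circle form a chain of three rings. Its exterior is $P\times S^1$, with $P$ a three-holed sphere. The other two components project to the two-crossing Hopf diagram on $P$, with one hole in each of three of its four regions. Re-embedding $P\times S^1$ with the hole opposite the empty region outermost gives the $5$-chain.
\end{remark}

\section{The main theorem}

We begin with the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:main}. Let $f$ be as in (1), and cut $S^3$ along the boundary of $q_f^{-1}(\Nbd(q_f(S(f))))$. By (F1) and (F2), the pieces other than $N(f)$ are circle bundles over surfaces, solid tori around definite fold circles, and bundles of pairs of pants over circles. All of these are Seifert fibered; in the last case this holds because the monodromy is isotopic to a periodic map.

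Discard the solid tori around $L$. By Lemma~\ref{lem:tori}, $E(L)$ is a Dehn filling of one of the remaining pieces. As $L$ is hyperbolic, that piece is not Seifert fibered, so it is $N(f)$. Since $N(f)\subset S^3$, Propositions~\ref{prop:closure} and~\ref{prop:list} give (2).

\medskip

We turn to $(2)\Rightarrow(1)$. By Proposition~\ref{prop:list}, we can write
\[ S^3=N\cup V_1\cup\cdots\cup V_m, \]
where $N$ is a closure of $H$, each $V_j$ is a solid torus, and $L$ is the union of the cores of some of the $V_j$. We define a map on each part.

\begin{claim}
\label{claim:N}
There is a fold map $g$ of $N$ onto a pair of pants $P\subset\Real^2$ with the following properties.
\begin{itemize}
\item The map $g|_{S(g)}$ has exactly one crossing. It is normal, and its fiber is of type $\II^3$.
\item We have $g^{-1}(\partial P)=\partial N$, and $g$ is a submersion near $\partial N$. Each boundary torus fibers over a component of $\partial P$, with one or two circles over each point.
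\end{itemize}
\end{claim}

\begin{proof}
Regard $N$ as $H$ together with two copies of $Y\times[0,1]$, where $Y$ is a pair of pants. By $(*)$, we may assume that the gluing maps preserve $|h_t|$.

Attach two bands $[\varepsilon/2,1/3]\times[0,1]$ to $R$ along the four segments $f_0(Y_l^\pm)$, $f_0(Y_r^\pm)$. Follow the pattern of $N$, and match the first coordinate of each band with $|s|$. This can be done disjointly in the plane. In type A the bands run around the top and the bottom of $R$, and in type B they lie to its left and right. The union is a pair of pants $P$.

Extend $f_0$ by mapping each $Y\times[0,1]$ to its band by $|h_{\pm\varepsilon}|\times\mathrm{id}$. The result is smooth if we first reparametrize the family $h_t$ to be stationary near $t=\pm\varepsilon$. Each band carries one embedded fold arc. The preimage of a point of $\partial P$ is one circle or a pair of legs, so the claim follows.
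\end{proof}

Identify $\Real^2$ with $\Complex$, and make the components of $\partial P$ round by a diffeomorphism of the plane. Consider $T=\partial V_j$, and place the origin at the center of the circle $g(T)$. On a collar of $T$ we then have
\begin{equation}
\label{eq:collar}
g(p,r)=\rho(r)\,\psi(p)^d .
\end{equation}
Here $\psi:T\to S^1$ is a circle bundle, $d\in\{1,2\}$ is the number of circles over a point, $\rho>0$, and $\rho'\neq0$. Prolong this formula a short way into $V_j$.

\begin{claim}
\label{claim:V}
A germ of the form \eqref{eq:collar} along the boundary of a solid torus $V$ extends to a fold map $F:V\to\Complex$ such that all fibers are simple and the core of $V$ consists of definite fold points.
\end{claim}

\begin{proof}
Use coordinates $(ru,w)$ on $V=D^2\times S^1$, with $|u|=|w|=1$. The bundle $\psi$ is trivial, and every diffeomorphism of a torus is isotopic to a linear one. So we may assume that $\psi=u^pw^q$ with $p,q$ coprime. By the Euclidean algorithm there are monomials
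\[ \psi_1=w,\ \psi_2,\ \ldots,\ \psi_n=\psi\qquad(n\ge2) \]
such that any two consecutive ones form a basis of the group of monomials in $u,w$. Rescale $D^2$ to have radius $n$.

Suppose first that $d=1$. Set $F=(1+r^2)w$ on $\{r\le1\}$, so that the core is a definite fold circle, embedded as the unit circle. Set $F=(1+r^2)\psi_k$ near $r=k$ for $1\le k<n$, and use \eqref{eq:collar} near $r=n$.

Write the layer $k\le r\le k+1$ as $A\times S^1$, where the annulus $A$ has coordinates $(r,\psi_{k+1}/\psi_k)$ and the circle has coordinate $\psi_k$. Near the boundary of the layer,
\begin{equation}
\label{eq:layer}
F=\eta\cdot\psi_k ,
\end{equation}
where $\eta$ is a complex function defined near $\partial A$, and $|\eta|$ has neither zeros nor critical points. Extend $\eta$ generically over $A$. Then $0$ is a regular value of $\eta$, and $|\eta|$ is a Morse function on $\{\eta\ne0\}$ with finitely many critical points. We choose the critical values, in all layers together, to be distinct and different from $1$. Define $F$ on the whole layer by \eqref{eq:layer}.

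Where $\eta=0$, the map $F$ is a submersion. Elsewhere we can replace the coordinate $\psi_k$ by $\theta=\arg F$, and $F$ becomes $(a,\theta)\mapsto|\eta(a)|e^{i\theta}$ for $a\in A$. Thus $F$ is a fold map, with one fold circle for each critical point of $|\eta|$. It embeds its singular set as a family of concentric circles, so all its fibers are simple.

Suppose now that $d=2$. Let $G$ be the map just constructed for the germ $\sqrt{\rho}\,\psi$. Then $G^2$ has the required germ. Away from $G^{-1}(0)$, it is a fold map with the same folds and fibers as $G$, because squaring is a local diffeomorphism of $\Complex-\{0\}$.

Since $0$ is a regular value of $G$, the preimage of a small disk $\Delta$ about $0$ consists of solid tori $\Delta\times S^1$ on which $G(\zeta,v)=\zeta$. On each of them, replace $G^2=\zeta^2$ by
\[ F(\zeta,v)=\zeta^2+\lambda(\zeta)\,v . \]
Here $\lambda$ is a small multiple of a bump function that equals $1$ near $0$ and vanishes near $\partial\Delta$. The derivative of $F$ along $\Delta$ is invertible except at $\zeta=0$. At $(0,v)$, the image of $dF$ is the line $iv\Real$ and its kernel is the $\zeta$-plane. The Hessian normal to that line is the nondegenerate form $\operatorname{Re}(\zeta^2\bar v)$. So the singular set in $\Delta\times S^1$ is one indefinite fold circle, and $F$ embeds it. The torus $\partial\Delta\times S^1$ is a union of fibers, so no fiber crosses it. Hence all fibers of $F$ are simple.
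\end{proof}

Claims~\ref{claim:N} and~\ref{claim:V} give a fold map $f:S^3\to\Real^2$ for which $L$ consists of definite fold points. By \eqref{eq:collar}, each $\partial V_j$ is a union of fibers, so every fiber lies in $N$ or in a single $V_j$. Therefore the only non-simple fiber of $f$ is the fiber of type $\II^3$ in $N$.

It remains to arrange normal crossings. Near each fold circle $C\subset V_j$, factor $f$ through an immersion of $C\times[-1,1]$ as in (F2), and perturb this immersion away from its boundary. Since an immersion is locally injective, this changes neither the folds nor the fibers. The only crossing of $g|_{S(g)}$ is already normal, so after a generic choice $f|_{S(f)}$ has only normal crossings. Then $f:(S^3,L)\to\Real^2$ is stable, with $\II^2(f)=\emptyset$ and $|\II^3(f)|=1$. Theorem~\ref{thm:main} is proved. \qed

\end{document}
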